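\documentclass[11pt,reqno]{amsart}
\usepackage[left=2.8cm,right=2.8cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[A short proof of nonexistence in bounded domains]{A short proof of nonexistence for quasilinear parabolic inequalities with a potential in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meglioli, Monticelli and Punzo proved that the inequality $\partial_tu-\Delta_pu\ge Vu^q$ has no nontrivial nonnegative global solution in a bounded domain if the potential satisfies either of two weighted volume growth conditions. We give a short, self-contained proof that covers both cases at once, under one condition implied by each of theirs. It uses a single family of test functions and H\"older's inequality with fixed exponents. In Lipschitz domains the same argument also excludes potentials with the borderline growth $\operatorname{dist}(x,\partial\Omega)^{-q-1}$.
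\end{abstract}

\maketitle

\section{Introduction}

We consider nonnegative global weak solutions of
\begin{equation}\label{problem}
\begin{cases}
\partial_t u-\operatorname{div}\left(|\nabla u|^{p-2}\nabla u\right)\ge Vu^q&\text{in }\Omega\times(0,+\infty),\\
u=0&\text{on }\partial\Omega\times(0,+\infty),\\
u=u_0&\text{in }\Omega\times\{0\}.
\end{cases}
\end{equation}
Throughout the paper $\Omega\subset\R^N$ is open and bounded, $S:=\Omega\times[0,+\infty)$, $d(x):=\operatorname{dist}(x,\partial\Omega)$, and
\begin{equation}\label{standing}
p>1,\qquad q>\max\{1,p-1\},\qquad V\in L^1_{loc}(S),\ V>0\text{ a.e.},\qquad 0\le u_0\in L^1_{loc}(\Omega).
\end{equation}

In the whole space, inequalities of this type were studied by Mitidieri and Pohozaev \cite{MP}, who tested them with a negative power of the solution times a power of a cutoff. For elliptic inequalities on Riemannian manifolds, Grigor'yan and Kondratiev \cite{GK} and Grigor'yan and Sun \cite{GS} obtained logarithmic refinements by letting the negative exponent tend to zero with the scale of the cutoff. The critical power of the logarithm was reached in \cite{GS} with two different tests, by showing first that the reaction term is integrable and then that it vanishes. Mastrolia, Monticelli and Punzo extended this scheme to the $p$-Laplacian with a potential \cite{MMPe,MMPp}; see \cite{CGM,WXZ,Zhao} for later developments.

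Bounded domains were treated by Monticelli and Punzo \cite{MoPu} in the elliptic case, and by Meglioli, Monticelli and Punzo \cite{MeMoPu} for problem \eqref{problem}. The main results of \cite{MeMoPu}, Theorems 2.1 and 2.2, give nonexistence under two hypotheses, (HP1) and (HP2), which we recall in Section \ref{statements}. The two theorems have separate proofs. These rest on three a priori estimates from \cite{MMPp} and on a two-parameter family of cutoffs, and they involve integrals of a whole range of powers of $V$.

Two simplifications of the method are known in related settings. Gu, Sun and Xu \cite{GSX}, following Sun \cite{Sun}, used simpler cutoffs for the semilinear heat equation on manifolds. Recently Qin and Sun \cite{QS} obtained integral volume criteria on manifolds for $V\equiv1$. They combine two tests, one with a fixed negative exponent and one with a pure cutoff, with a recurrence for the mass of the reaction term.

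\medskip

Here we prove both theorems of \cite{MeMoPu} by testing only with
\begin{equation}\label{idea}
\psi_n=\left(u+e^{-Mn}\right)^{-1/n}\varphi_n^s,
\end{equation}
where $M,s$ are fixed and $\varphi_n$ is a logarithmic cutoff. The exponent $-1/n$ and the passage from integrability to vanishing come from \cite{GK,GS}, and $\varphi_n$ is a variant of the averaged dyadic cutoffs of \cite{Sun,GSX}. The simplification comes from the shift $e^{-Mn}$. Usually a shift serves only to make the test function admissible, and is sent to zero before the scale is varied. We tie it to the scale instead. It is large enough to give $\psi_n\le e^M$, so the negative power acts as a bounded weight and never enters the exponents in H\"older's inequality. Since $\Omega$ is bounded, it is also small enough to produce a negligible error. One inequality, \eqref{key} below, then shows both that $Vu^q$ is integrable and that it is zero. We need no second test, no energy estimate, no recurrence and no perturbed powers of $V$.

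Section \ref{statements} contains the hypotheses and the results, and Section \ref{preliminaries} the notion of solution. The nonexistence theorem is proved in Section \ref{proofmain}. Section \ref{proofcritical}, which is not needed for that theorem, deals with borderline potentials.

\section{Statements of the main results}\label{statements}

Set
\[
r_1:=1,\qquad r_2:=p-1,\qquad m_i:=\frac{q}{q-r_i}\quad(i=1,2),
\]
so that $r_i/q\in(0,1)$ and $m_i$ is the conjugate exponent of $q/r_i$. Given $\theta_1,\theta_2\ge1$, define
\[
E_\delta:=\left\{(x,t)\in S:\ d(x)^{-\theta_2}+t^{\theta_1}\le\delta^{-\theta_2}\right\},
\]
\[
\bar s_1:=m_1\theta_2,\qquad \bar s_2:=m_1-1,\qquad \bar s_3:=pm_2\theta_2,\qquad \bar s_4:=m_2-1,
\]
and
\begin{align*}
P_1(\delta,\varepsilon)&:=\iint_{E_{\delta/2}\setminus E_\delta}t^{(\theta_1-1)(m_1-\varepsilon)}\,V^{1-m_1+\varepsilon}\,dxdt,\\
P_2(\delta,\varepsilon)&:=\iint_{E_{\delta/2}\setminus E_\delta}d(x)^{-(\theta_2+1)p(m_2-\varepsilon)}\,V^{1-m_2+\varepsilon}\,dxdt.
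\end{align*}
Each hypothesis of \cite{MeMoPu} asks for constants $\theta_1,\theta_2\ge1$, $C_0\ge0$, $C>0$, $\delta_0\in(0,1)$ and $\varepsilon_0>0$ such that the following bounds hold for all $\delta\in(0,\delta_0)$ and $\varepsilon\in(0,\varepsilon_0)$.
\begin{itemize}
\item[(HP1)] For some fixed $s_2\in(0,\bar s_2)$ and $s_4\in(0,\bar s_4)$,
\[
P_1(\delta,\varepsilon)\le C\delta^{-\bar s_1-C_0\varepsilon}|\log\delta|^{s_2},\qquad
P_2(\delta,\varepsilon)\le C\delta^{-\bar s_3-C_0\varepsilon}|\log\delta|^{s_4}.
\]
\item[(HP2)] For both choices of the sign,
\[
P_1(\delta,\pm\varepsilon)\le C\delta^{-\bar s_1-C_0\varepsilon}|\log\delta|^{\bar s_2},\qquad
P_2(\delta,\pm\varepsilon)\le C\delta^{-\bar s_3-C_0\varepsilon}|\log\delta|^{\bar s_4}.
\]
\end{itemize}
We shall use only the following condition.
\begin{itemize}
\item[(HP0)] There are $\theta_1,\theta_2\ge1$ and $C>0$ such that, for all small $\delta>0$,
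\[
P_1(\delta,0)\le C\delta^{-\bar s_1}|\log\delta|^{\bar s_2},\qquad
P_2(\delta,0)\le C\delta^{-\bar s_3}|\log\delta|^{\bar s_4}.
\]
\end{itemize}
Each of (HP1) and (HP2) implies (HP0): fix $\delta<\min\{\delta_0,1/e\}$, let $\varepsilon\to0^+$ and apply Fatou's lemma. Hence the next result contains \cite[Theorems 2.1 and 2.2]{MeMoPu}.

\begin{theorem}\label{main}
Assume \eqref{standing} and \textup{(HP0)}. Then every nonnegative weak solution of \eqref{problem} vanishes a.e.\ in $S$. In particular, this is true under \textup{(HP1)} and under \textup{(HP2)}.
\end{theorem}

For potentials comparable to $d^{-\sigma}$, the results of \cite{MeMoPu} give nonexistence when $\sigma>q+1$. They give existence for small data when $0\le\sigma<q+1$, $p=2$, $V=V(x)$ is continuous and $\partial\Omega$ is of class $C^3$. Our argument also reaches $\sigma=q+1$.

\begin{theorem}\label{critical}
Assume \eqref{standing}, and suppose that $|\{x\in\Omega: d(x)<r\}|\le Cr$ for all $r>0$, as is the case when $\partial\Omega$ is Lipschitz. If
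\[
V(x,t)\ge c\,d(x)^{-q-1}\left[\log\left(1+d(x)^{-1}\right)\right]^{-\kappa}\quad\text{a.e.\ in }S
\]
for some $c>0$ and $\kappa\in[0,1)$, then every nonnegative weak solution of \eqref{problem} vanishes a.e.\ in $S$.
\end{theorem}

\section{Preliminaries}\label{preliminaries}

We adopt the notion of solution of \cite[Definition 3.1]{MeMoPu}, which places no restriction on $u$ at $\partial\Omega$. All double integrals are taken with respect to $dxdt$.

\begin{definition}\label{weak}
A nonnegative weak solution of \eqref{problem} is a function $0\le u\in W^{1,p}_{loc}(S)$ such that $Vu^q\in L^1_{loc}(S)$ and
\[
\iint_SVu^q\psi\le\iint_S|\nabla u|^{p-2}\langle\nabla u,\nabla\psi\rangle-\iint_Su\,\partial_t\psi-\int_\Omega u_0\,\psi(x,0)\,dx
\]
for all Lipschitz functions $\psi\ge0$ with compact support in $S$.
\end{definition}

\begin{lemma}\label{admissible}
Let $u$ be a nonnegative weak solution of \eqref{problem}. If $\psi\ge0$ is bounded, belongs to $W^{1,p}$ and has compact support in $\Omega\times(0,+\infty)$, then
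\begin{equation}\label{tested}
\iint_SVu^q\psi\le\iint_S|\nabla u|^{p-2}\langle\nabla u,\nabla\psi\rangle+\iint_S\psi\,\partial_tu.
\end{equation}
\end{lemma}

\begin{proof}
For smooth $\psi$, integrate by parts in time in Definition \ref{weak}. In general, mollify $\psi$. The mollifications are nonnegative, uniformly bounded and supported in a fixed compact subset of $\Omega\times(0,+\infty)$. They converge to $\psi$ a.e.\ and in $W^{1,p}$. We may pass to the limit because $Vu^q,\,\partial_tu\in L^1_{loc}$ and $|\nabla u|^{p-1}\in L^{p/(p-1)}_{loc}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We give the argument for a general exhaustion function $\ell$ of $S$, and choose $\ell$ afterwards. The letter $C$ denotes positive constants that do not depend on the indices $n$, $k$, $j$.

\begin{proposition}\label{criterion}
Assume \eqref{standing}. Let $\ell:S\to\R$ be locally Lipschitz with compact sublevel sets, and put
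\[
A_n:=\{n<\ell<2n\},\qquad g_1:=|\partial_t\ell|,\qquad g_2:=|\nabla\ell|^p.
\]
Suppose that there are $C,K>0$ such that, for $i=1,2$ and all large integers $n$,
\begin{align}
\iint_{A_n}g_i^{m_i}\,V^{1-m_i}&\le Cn^{m_i},\label{capacity}\\
\iint_{A_n}g_i&\le e^{Kn}.\label{crude}
\end{align}
Then every nonnegative weak solution $u$ of \eqref{problem} vanishes a.e.\ in $S$.
\end{proposition}

\begin{proof}
Fix $s:=p\max\{m_1,m_2\}$ and $M:=K/\min\{r_1,r_2\}$. For large $n\ge2$ set
\[
v:=u+e^{-Mn},\qquad \varphi:=\min\left\{1,(2-\ell/n)_+\right\},\qquad \psi_n:=v^{-1/n}\varphi^s.
\]
The cutoff $\varphi$ is Lipschitz and has compact support in $S$. Its derivatives are a.e.\ equal to those of $-\ell/n$ in $A_n$, and to zero elsewhere. Moreover,
\begin{equation}\label{weight}
0\le\psi_n\le v^{-1/n}\le e^M,\qquad \psi_n\to1\quad\text{a.e.\ in }\{u>0\}.
\end{equation}
We shall compare the two finite quantities
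\[
X_n:=\iint_SVu^q\psi_n,\qquad Y_n:=\iint_{A_n}Vu^q\psi_n.
\]

\smallskip
\noindent\emph{Step 1: testing the inequality.}
Let $\chi_k(t):=\min\{1,(kt-1)_+\}$. The functions $z^{-1/n}$ and $z^{1-1/n}$ have bounded derivatives on $[e^{-Mn},+\infty)$. Hence the Sobolev chain rule applies to these powers of $v$, and we may take $\psi=\chi_k\psi_n$ in \eqref{tested}.

For the gradient term, put $y:=\varphi|\nabla u|$ and $b:=snv|\nabla\varphi|$. We have $by^{p-1}-y^p\le b^p$, as is seen by considering $y\le b$ and $y>b$ separately. Therefore, a.e.\ in $S$,
\[
|\nabla u|^{p-2}\langle\nabla u,\nabla\psi_n\rangle
\le\frac1n\,v^{-1-1/n}\varphi^{s-p}\left(by^{p-1}-y^p\right)
\le\frac{s^p}{n}\,v^{p-1-1/n}\varphi^{s-p}g_2\,\mathbf 1_{A_n}.
\]
For the time term, we integrate by parts and use $\chi_k'\ge0$:
\[
\iint_S\chi_k\psi_n\,\partial_tu
=-\frac{n}{n-1}\iint_Sv^{1-1/n}\,\partial_t(\chi_k\varphi^s)
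\le\frac{2s}{n}\iint_{A_n}v^{1-1/n}\varphi^{s-1}g_1.
\]
Insert both bounds in \eqref{tested}, use $\varphi^{s-1}\le\varphi^{s-p}$, and let $k\to\infty$. By monotone convergence,
\begin{equation}\label{step1}
X_n\le\frac Cn\sum_{i=1}^2\iint_{A_n}v^{r_i}\,v^{-1/n}\varphi^{s-p}\,g_i.
\end{equation}

\smallskip
\noindent\emph{Step 2: H\"older's inequality.}
The choice of $s$ gives $s-p\ge sr_i/q$. Together with $v^{-1/n}\le e^M$, this yields $v^{-1/n}\varphi^{s-p}\le e^M\psi_n^{r_i/q}$. Since $v^{r_i}\le C(u^{r_i}+e^{-Kn})$ and $\psi_n\le e^M$, the $i$-th integral in \eqref{step1} is at most
\[
C\iint_{A_n}(Vu^q\psi_n)^{r_i/q}\,V^{-r_i/q}g_i+Ce^{-Kn}\iint_{A_n}g_i
\le C\,Y_n^{r_i/q}\left(\iint_{A_n}g_i^{m_i}V^{1-m_i}\right)^{1/m_i}+C.
\]
Here we used H\"older's inequality, the identity $m_ir_i/q=m_i-1$, and \eqref{crude}. Now \eqref{capacity} gives
\begin{equation}\label{key}
X_n\le C\left(Y_n^{1/q}+Y_n^{(p-1)/q}+\frac1n\right).
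\end{equation}

\smallskip
\noindent\emph{Step 3: conclusion.}
Both exponents in \eqref{key} are less than $1$, and $Y_n\le X_n<\infty$. Hence $(X_n)$ is bounded. By \eqref{weight} and Fatou's lemma,
\begin{equation}\label{fatou}
\iint_SVu^q\le\liminf_{n\to\infty}X_n<\infty.
\end{equation}
It follows that $Y_n\le e^M\iint_{\{\ell>n\}}Vu^q\to0$, and so $X_n\to0$ by \eqref{key}. Thus the integral in \eqref{fatou} is zero. Since $V>0$ a.e., we conclude that $u=0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Proposition \ref{criterion} with
\[
\ell(x,t):=\frac1{\theta_2}\log_2\left(d(x)^{-\theta_2}+t^{\theta_1}\right).
\]
This function is locally Lipschitz in $S$, and the sets $\{\ell\le j\}=E_{2^{-j}}$ are compact. Let $\delta=2^{-j}$ with $j$ large. In $E_{\delta/2}\setminus E_\delta=\{j<\ell\le j+1\}$ we have $d^{-\theta_2}+t^{\theta_1}>\delta^{-\theta_2}$. As $|\nabla d|\le1$ a.e., it follows that in this set
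\begin{equation}\label{derivatives}
g_1\le C\delta^{\theta_2}t^{\theta_1-1},\qquad g_2\le C\delta^{p\theta_2}d^{-(\theta_2+1)p}.
\end{equation}
After these bounds are raised to the powers $m_1$ and $m_2$, the powers of $\delta$ cancel those in (HP0). Thus
\[
\iint_{\{j<\ell\le j+1\}}g_i^{m_i}V^{1-m_i}\le Cj^{m_i-1}\qquad(i=1,2).
\]
Summing over $j=n,\dots,2n-1$ proves \eqref{capacity}. Finally, in $A_n$ we have $d^{-1}\le4^n$ and $t\le4^{n\theta_2/\theta_1}$. By \eqref{derivatives} and the boundedness of $\Omega$, the functions $g_1,g_2$ on $A_n$ and the measure of $A_n$ are all at most $C^n$. This proves \eqref{crude}.
\end{proof}

\section{Proof of Theorem \ref{critical}}\label{proofcritical}

\begin{proof}[Proof of Theorem \ref{critical}]
Choose $\gamma\ge1$ with $1/\gamma\le(1-\kappa)(m_2-1)$, and let $\ell(x,t):=t^\gamma-\log d(x)$. This function is locally Lipschitz and has compact sublevel sets. In $A_n$ we have
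\[
d>e^{-2n},\qquad t\le Cn^{1/\gamma},\qquad g_1\le Cn^{1-1/\gamma},\qquad g_2\le d^{-p},
\]
so \eqref{crude} holds. Since $\log(1+d^{-1})\le d^{-1}$ and $\Omega$ is bounded, $V$ is bounded below by a positive constant. Hence
\[
\iint_{A_n}g_1^{m_1}V^{1-m_1}\le Cn^{m_1(1-1/\gamma)+1/\gamma}\le Cn^{m_1}.
\]
By the assumption on $\Omega$, each shell $\{r\le d<2r\}$ contributes at most $C$ to the integral of $d^{-1}$. Using the identity $(q+1)(m_2-1)-pm_2=-1$, we obtain
\[
\iint_{A_n}g_2^{m_2}V^{1-m_2}
\le Cn^{1/\gamma+\kappa(m_2-1)}\int_{\{d>e^{-2n}\}}\frac{dx}{d(x)}
\le Cn^{1/\gamma+\kappa(m_2-1)+1}\le Cn^{m_2}.
\]
Thus \eqref{capacity} holds as well, and Proposition \ref{criterion} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGM} D.-E. von Criegern, G. Grillo, D.D. Monticelli, \emph{Nonexistence of solutions to classes of parabolic inequalities in the Riemannian setting}, arXiv:2505.00203 (2025).

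\bibitem{GK} A. Grigor'yan, V.A. Kondratiev, \emph{On the existence of positive solutions of semilinear elliptic inequalities on Riemannian manifolds}, in: Around the Research of Vladimir Maz'ya II, Springer, New York, 2010, 203--218.

\bibitem{GS} A. Grigor'yan, Y. Sun, \emph{On nonnegative solutions of the inequality $\Delta u+u^\sigma\le0$ on Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{67} (2014), 1336--1352.

\bibitem{GSX} Q. Gu, Y. Sun, F. Xu, \emph{On nonexistence and existence of positive global solutions to heat equation with a potential term on Riemannian manifolds}, arXiv:1901.01518 (2019).

\bibitem{MMPe} P. Mastrolia, D.D. Monticelli, F. Punzo, \emph{Nonexistence results for elliptic differential inequalities with a potential on Riemannian manifolds}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 1345--1372.

\bibitem{MMPp} P. Mastrolia, D.D. Monticelli, F. Punzo, \emph{Nonexistence of solutions to parabolic differential inequalities with a potential on Riemannian manifolds}, Math. Ann. \textbf{367} (2017), 929--963.

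\bibitem{MeMoPu} G. Meglioli, D.D. Monticelli, F. Punzo, \emph{Nonexistence of solutions to quasilinear parabolic equations with a potential in bounded domains}, Calc. Var. Partial Differential Equations \textbf{61} (2022), doi:10.1007/s00526-021-02132-0. Statement numbers refer to arXiv:2104.02451.

\bibitem{MP} E. Mitidieri, S.I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. \textbf{234} (2001), 1--362.

\bibitem{MoPu} D.D. Monticelli, F. Punzo, \emph{Nonexistence results for elliptic differential inequalities with a potential in bounded domains}, arXiv:1611.09183 (2016).

\bibitem{QS} Y. Qin, Y. Sun, \emph{Integral volume criteria for semilinear and quasilinear Liouville theorems on complete manifolds}, arXiv:2610.22803 (2026).

\bibitem{Sun} Y. Sun, \emph{Uniqueness result for non-negative solutions of semi-linear inequalities on Riemannian manifolds}, J. Math. Anal. Appl. \textbf{419} (2014), 643--661.

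\bibitem{WXZ} T. Wang, C. Xiong, D. Zhao, \emph{On Liouville problems for $(p,q)$-Laplacian inequalities on Finsler measure spaces}, arXiv:2609.04780 (2026).

\bibitem{Zhao} B. Zhao, \emph{On nonnegative solutions of the parabolic differential inequality with $(p,q)$-Laplace on Riemannian manifolds}, arXiv:2604.25723 (2026).

\end{thebibliography}

\end{document}
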